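# Which holes keep a triangulated surface rigid? Connelly's tension conjecture and a converse to the Connelly–Gortler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly and Gortler gave a sufficient condition on holes in the surface of a convex 3-polytope for every triangulation of the remaining surface to be prestress stable. We prove that their condition on the placement of the holes is also necessary, even for second-order rigidity. For holes that avoid the edges, we find a strictly weaker condition that is necessary and sufficient for every triangulation to be rigid. These results come from a complete classification of clamped planar membranes with finitely many polygonal holes. It settles Connelly's 1998 conjecture that a membrane supporting no tension has a flexible triangulation. The conjecture is false as stated, but its conclusion holds after an arbitrarily small enlargement of the holes. We also extend prestress stability of triangulated convex polytopes to all dimensions.

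## 1. Introduction

### Terminology

A *polyhedron* is a finite union of simplices, possibly of different dimensions. We regard a triangulation as a bar framework, and identify assignments of vectors to its vertices with maps that are affine on each simplex. Write $\iota$ for the inclusion map, and $\Delta f=f(x)-f(y)$ for an edge $xy$.

The framework is *rigid* if every continuous motion preserving edge lengths consists of congruences, and *flexible* otherwise. A *first-order flex* $f'$ satisfies $\Delta\iota\cdot\Delta f'=0$ on all edges. It is *trivial* if it is an infinitesimal congruence. A *second-order flex* $(f',f'')$ also satisfies
$$\Delta\iota\cdot\Delta f''+|\Delta f'|^2=0.$$
The framework is *second-order rigid* if $f'$ is trivial in every second-order flex.

A stress $\omega$ has energy $E(f)=\sum\omega_{xy}|\Delta f|^2$. It is an *equilibrium stress* if $\iota$ is a critical point of $E$. The framework is *prestress stable* if some equilibrium stress has $E(f')>0$ for every nontrivial first-order flex. Prestress stability implies second-order rigidity, which implies rigidity [C80, CW].

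A *membrane* is a polyhedron $X$ with $\partial F\subset X\subset F$, where $F\subset\mathbb R^2\subset\mathbb R^3$ is a convex polygon. Its *holes* $H_1,\dots,H_m$ are the components of $F\setminus X$. Their closures may touch each other and $\partial F$. Triangulations of a membrane are *pinned*: displacements vanish on $\partial F$, equilibrium is required only off $\partial F$, and "trivial" means zero.

A *cell* of a convex piecewise linear (PL) function is a maximal region on which it is affine. We use three conditions.

* **(T)** Some convex PL function $\varphi$ on $F$ has every hole as the interior of a cell.
* **(T₀)** The same holds with $\varphi=0$ on $\partial F$.
* **(R)** The holes are convex, and for every set $I$ of at least two indices there are affine functions $a_i$ $(i\in I)$, not all equal, with $a_i\ge a_j$ on $H_i$ for all $i,j\in I$.

Clearly (T₀) ⇒ (T) ⇒ (R). A membrane *supports tension* if it has a polygonal partition whose edges carry a strictly positive pinned equilibrium stress. By the Maxwell–Cremona correspondence, this is condition (T); see [MRV, Definition 1.3 and §1.2].

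### Previous results

Connelly [C80] proved that every triangulation of the boundary of a convex 3-polytope is second-order rigid. The strongest extension I know is the following.

**Theorem CG** (Connelly and Gortler [CG, Theorem 6.3]). *Let $P\subset\mathbb R^3$ be a convex polytope and $Y\subset\partial P$ a polyhedron containing its edges. Suppose that, for every face $F$:*

* **(B)** *every in-plane first-order flex of every unpinned triangulation of $Y\cap F$ is trivial on $\partial F$;*
* **(S)** *every point of $(Y\cap F)\setminus\partial F$ is a vertex of a framework in $Y\cap F$ with an unpinned equilibrium stress that is positive on all bars having an endpoint off $\partial F$.*

*Then every triangulation of $Y$ is prestress stable.*

They also show that (T₀) implies the spider condition (S) [CG, §5].

For membranes, (T) is known to make every triangulation globally rigid and prestress stable in $\mathbb R^3$; see [C93], [MRV, Proposition 1.8] and [CG, §5]. Jaume and Rote [JR] proved that spider webs given by recursively regular subdivisions are rigid.

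All these conditions are sufficient ones. The converse was conjectured by Connelly in 1998 and is recorded in [MRV, Conjecture 1.9]. To my knowledge it has remained open. For bounded membranes it reads as follows.

**Conjecture** (Connelly). *If a convex polygon with convex polygonal holes does not support tension, then it has a triangulation that is flexible in $\mathbb R^3$ with the outer boundary pinned.*

### New results

**Theorem 1.** *For a membrane $X$, the following are equivalent.*

1. *$X$ satisfies (R).*
2. *For every triangulation and every $D\ge2$, the only map to $\mathbb R^D$ that fixes $\partial F$ and preserves edge lengths is $\iota$.*
3. *Every triangulation is rigid in $\mathbb R^3$.*

**Theorem 2.** *For a membrane $X$, the following are equivalent.*

1. *$X$ satisfies (T).*
2. *Every triangulation is prestress stable in $\mathbb R^3$.*
3. *Every triangulation is second-order rigid in $\mathbb R^3$.*

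In both theorems the main new implication is 3 ⇒ 1.

**Theorem 3.** *Connelly's conjecture fails for a square with three triangular holes whose closures are disjoint. On the other hand, suppose a membrane with convex holes $H_1,\dots,H_m$ does not support tension. Then every membrane with holes $H_1',\dots,H_m'$ such that $\overline H_i\subset H_i'$ has a triangulation that is flexible in $\mathbb R^3$.*

Thus, along a strictly growing family of holes, the conjecture fails for at most one parameter value.

**Theorem 4.** *Let $P\subset\mathbb R^3$ be a convex polytope and $Y\subset\partial P$ a polyhedron containing its edges.*

*(a) If every triangulation of $Y$ is second-order rigid, then every $Y\cap F$ satisfies (T₀), and hence (S). Consequently, under (B), the following are equivalent: (S) on all faces; (T₀) on all faces; prestress stability of all triangulations; second-order rigidity of all triangulations.*

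*(b) Suppose $Y$ contains a neighbourhood of the edges in $\partial P$. Then (B) holds automatically, and every triangulation of $Y$ is rigid if and only if every $Y\cap F$ satisfies (R).*

**Theorem 5.** *For every $d\ge3$, every triangulation of the boundary of a convex $d$-polytope is prestress stable in $\mathbb R^d$.*

We do not treat unbounded membranes, and we do not claim that (B) is necessary.

## 2. Webs and the sufficient conditions

Let $x,y$ lie in a simplex with vertices $x_k$, and let $c_k$ be the differences of their barycentric coordinates. Since $\sum c_k=0$, any affine maps $f,g$ satisfy
$$
(f(x)-f(y))\cdot(g(x)-g(y))=-\sum_{k<l}c_kc_l\,(f(x_k)-f(x_l))\cdot(g(x_k)-g(x_l)).\tag{1}
$$
So the length and flex equations hold between any two points of a simplex. In particular, motions and flexes pass to subdivisions.

Let $\varphi$ be a convex PL function on a convex polygon $C$. Its *web* is the framework formed by its creases. Give a crease $xy$ the positive stress $|\text{jump of }\nabla\varphi|/|x-y|$. The jumps around an interior vertex sum to zero, so this stress is in equilibrium off $\partial C$. This is Maxwell's construction. Bars can be subdivided without affecting equilibrium, by keeping the tension $\omega_{xy}|x-y|$ constant.

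Every component of the web reaches $\partial C$, because an extreme vertex of a component cannot be in equilibrium. Hence, as in [C82],
$$
\text{a map that vanishes on }\partial C\text{ and has web energy}\le0\text{ vanishes at all vertices of the web.}\tag{2}
$$

**Proof of 1 ⇒ 2 in Theorem 1.** The recursion follows the idea of [JR]. Let $f$ fix $\partial F$ and preserve edge lengths. It is 1-Lipschitz on each segment in $X$, so it fixes any such segment whose endpoints it fixes.

Let $C\subset F$ be a convex polygon with $\partial C\subset X$ and $f=\iota$ on $\partial C$. We show that $f=\iota$ on $X\cap C$, by induction on the number of holes in $C$.

If there is at most one hole, every point of $X\cap C$ lies on a chord of $C$ that misses it, and is therefore fixed.

Otherwise, apply (R) to the holes in $C$ and put $\varphi=\max a_i$. Since $\varphi=a_i$ on $H_i$, the web of $\varphi$ in $C$ lies in $X$. By equilibrium,
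$$E(f-\iota)=E(f)-E(\iota)\le0.$$
By (2), $f$ fixes the web, and hence the boundary of every cell. The $a_i$ are not all equal, so each cell contains fewer holes than $C$. Induction applies. ∎

The next lemma makes explicit the stress that is obtained by duality in [CG].

**Lemma 6.** *Let $K$ be a triangulation and $\Gamma$ a framework with an equilibrium stress whose bars lie in $|K|$. Subdivide $\Gamma$ so that each bar lies in a simplex. Then the energy of $\Gamma$, restricted to maps affine on the simplices of $K$, is the energy of an equilibrium stress of $K$. The same holds in the pinned setting.*

*Proof.* By (1), the restriction is the energy of a stress on the edges of $K$. The map $\iota$ is critical for the energy of $\Gamma$, so it is critical for the restriction. ∎

**Proof of 1 ⇒ 2 in Theorem 2.** Let $x$ be an unpinned vertex of the triangulation. We may choose $\varphi$ in (T) so that $x$ lies on its web. Indeed, if $x$ is interior to a cell, that cell lies in $X$. We can then subtract from $\varphi$ a small multiple of the pyramid function on that cell with apex above $x$.

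Make $x$ a vertex of the web, apply Lemma 6, and sum over $x$. By (2), the resulting energy is positive definite on all pinned displacements. ∎

The implications 2 ⇒ 3 are immediate in both theorems.

## 3. Obstructions

**Lemma 7.** *If a hole is not convex, some triangulation has a smooth motion in $\mathbb R^3$ that fixes $\partial F$ and has nonzero initial velocity.*

*Proof.* Take two points of the hole that are not joined by a segment in it. Join them within the hole by a polygonal path with the fewest segments. Its first three vertices $a,c,b$ have $[a,c]$ and $[c,b]$ in the hole, while $[a,b]$ meets $X$.

Prolong these two sides slightly beyond $a$ and $b$. This gives a triangle $T\subset\operatorname{int}F$ with two sides in the hole and a point of $X$ in its interior. Rotate $X\cap T$ about the third side and fix the rest of $X$. ∎

From now until the end of Section 5, the holes are convex. Put $H_0=\mathbb R^2\setminus F$.

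A *certificate* is a nonempty finite list of terms $(\lambda_k,p_k,i_k,j_k)$, with $\lambda_k>0$, $i_k\ne j_k$ and $p_k\in\overline H_{i_k}$, such that
$$
\sum_k\lambda_k\,(a_{i_k}-a_{j_k})(p_k)=0\quad\text{for all affine functions }a_0,\dots,a_m.\tag{3}
$$

Let $\mathfrak{se}(2)$ be the space of infinitesimal congruences of the plane. Let $J$ be the counterclockwise quarter turn, and let $\rho_p(x)=J(x-p)$ be the infinitesimal rotation about $p$.

Given a certificate, choose base points $r_i\in H_i$ and targets $q_k\in H_{j_k}$. Let $\gamma_k$ be a polygonal path that runs inside $H_{i_k}$ from $r_{i_k}$ until it reaches $p_k$, follows the segment $S_k=[p_k,q_k]$, and then runs inside $H_{j_k}$ to $r_{j_k}$.

**Lemma 8.** *There is a locally constant function $v$ on the complement of these paths, with values in $\mathfrak{se}(2)$ and zero on the unbounded component, whose jump across $\gamma_k$ is*
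$$v_{\rm right}-v_{\rm left}=\lambda_k\rho_{p_k}.$$
*Jumps add, with orientation signs, where paths overlap.*

*Proof.* The field $\rho_p$ depends affinely on $p$. So (3) gives $\sum_{i_k=i}\lambda_k\rho_{p_k}=\sum_{j_k=i}\lambda_k\rho_{p_k}$ for every $i$. Thus $\sum_k\lambda_k\rho_{p_k}\gamma_k$ is a 1-cycle with coefficients in $\mathfrak{se}(2)$. Take $v$ to be minus its winding number. ∎

## 4. Building a mechanism

Suppose (R) fails. We will move pieces of $X$ rigidly in the plane with velocities $v$, and absorb their overlaps in pleats along the segments $S_k$. For this we first need the segments not to cross.

**Lemma 9 (uncrossing).** *There are a certificate not involving $H_0$ and targets $q_k$ with the following properties. Each $p_k$ lies in the open hole $H_{i_k}$. Any two segments $S_k$ either coincide or meet at most in a common endpoint.*

*Proof.* Let $I$ violate (R). Consider the inequalities $(a_i-a_j)(p)\ge0$, for $i,j\in I$ and $p$ a vertex of $\overline H_i$. They force all $a_i$ to be equal. This property survives small perturbations of the points $p$. Otherwise, we could normalize solutions to have $\sum a_i=0$ and norm one, and pass to a limit.

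We can therefore replace the vertices by finite sets $V_i\subset H_i$ with the same property, such that no three points of $V=\bigcup V_i$ are collinear. Write $i(p)=i$ for $p\in V_i$. The strict inequalities with $i\ne j$ have no solution, so Gordan's theorem gives a certificate with $p_k\in V_{i_k}$.

Call nonnegative weights $\lambda_{pq}$ on the ordered pairs of distinct points of $V$ *balanced* if
$$\sum\lambda_{pq}\,(a_{i(p)}-a_{i(q)})(p)=0\quad\text{for all affine }a_i.$$
Pairs within one hole are allowed, and contribute nothing to this sum.

For $q\in V$, let $N_q(z)$ be the distance from $z$ to the convex cone generated by $V_{i(q)}-q$. This function is subadditive and positively homogeneous. Put
$$
\Phi=\sum\lambda_{pq}N_q(p-q),\qquad \Lambda=\sum\lambda_{pq}|p-q|,\qquad Q=\sum\lambda_{pq}|p-q|^2 .
$$
Pairs within one hole also contribute nothing to $\Phi$.

For each term of the certificate, take a linear functional that is larger at $p_k$ than anywhere on $V_{j_k}$, and let $q_k$ maximize it on $V_{j_k}$. Then $N_{q_k}(p_k-q_k)>0$. Putting the weights $\lambda_k$ on the pairs $(p_k,q_k)$ gives balanced weights with $\Phi>0$.

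The balanced weights with $Q=1$ form a compact set. On this set, maximize $\Phi$, and then maximize $\Lambda$ among the maximizers. We claim that no two segments of positive weight cross.

Suppose $\lambda_{x_3x_1},\lambda_{x_4x_2}>0$ and the two segments cross at
$$s_1x_1+s_3x_3=s_2x_2+s_4x_4,\qquad s_i>0,\quad s_1+s_3=s_2+s_4=1.$$
Put $\sigma(x_i)=(-1)^is_i$, and $\sigma=0$ elsewhere on $V$. Then $\sum_p\sigma(p)a(p)=0$ for every affine function $a$.

Add $\varepsilon\sigma(p)$ to $\lambda_{px_1}$ for $p\ne x_1$, and subtract $\varepsilon\sigma(p)$ from $\lambda_{px_2}$ for $p\ne x_2$. Only the two crossing weights decrease, so the weights stay nonnegative for small $\varepsilon>0$. If $g(p,p)=0$, the sum $\sum\lambda_{pq}g(p,q)$ changes by
$$\varepsilon\sum_p\sigma(p)\bigl(g(p,x_1)-g(p,x_2)\bigr).$$
The bracket is affine in $p$ for $g=(a_{i(p)}-a_{i(q)})(p)$ and for $g=|p-q|^2$. So balance and $Q$ are preserved.

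Next, $s_3(x_3-x_1)=s_2(x_2-x_1)+s_4(x_4-x_1)$. Hence every subadditive, positively homogeneous $N$ satisfies
$$\sum_p\sigma(p)N(p-x_1)\ge0,\qquad\text{and likewise}\qquad\sum_p\sigma(p)N(p-x_2)\le0.$$
Both inequalities are strict for the Euclidean norm. Thus $\Phi$ does not decrease and $\Lambda$ increases. This contradiction proves the claim.

Since $\Phi>0$, some pair joining different holes has positive weight. The pairs of this kind give the required certificate and targets. ∎

**Lemma 10 (a pleated rectangle).** *Let $R=[0,L]\times[-\eta,\eta]$, $p=(-a,0)$ and $q=(L+b,0)$, with $a,b>0$. Suppose $v_\pm\in\mathfrak{se}(2)$ satisfy*
$$v_--v_+=\lambda\rho_p-\mu\rho_q,\qquad\lambda,\mu\ge0,\quad\lambda+\mu>0.$$
*Then there are a fixed subdivision of $R$ into convex polygons and a continuous motion $f_t:R\to\mathbb R^3$, $0\le t\le t_0$, such that:*

* *$f_0=\iota$, and $f_t$ is isometric on each polygon;*
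* *$f_t=\exp(tv_\pm)$ on the side $y=\pm\eta$;*
* *for $t>0$, $f_t$ lifts the open midline $(0,L)\times\{0\}$ out of the plane.*

*Proof.* Put $z_1=(0,\eta/2)$, $z_2=(L,0)$ and $z_3=(0,-\eta/2)$. Let $T_k$ be the isosceles triangle with apex $z_k$, horizontal axis, and base of length $\eta/4$ on the opposite vertical side of $R$. These triangles are disjoint. They separate four quadrilaterals $R_0,\dots,R_3$, numbered from the top.

The points $z_k$ are not collinear. So $\zeta_1=\rho_{z_1}$, $\zeta_2=-\rho_{z_2}$, $\zeta_3=\rho_{z_3}$ form a basis of $\mathfrak{se}(2)$. In this basis,
$$
v_--v_+=\frac{\lambda(L+a)+\mu b}{2L}(\zeta_1+\zeta_3)+\frac{\lambda a+\mu(L+b)}{L}\,\zeta_2 ,
$$
and all coefficients are positive. The inverse function theorem gives
$$\exp(-tv_+)\exp(tv_-)=\exp(\theta_1\zeta_1)\exp(\theta_2\zeta_2)\exp(\theta_3\zeta_3),$$
with smooth functions $\theta_k(t)$ satisfying $\theta_k(0)=0$ and $\theta_k'(0)>0$.

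Move $R_k$ by $g_k$, where $g_0=\exp(tv_+)$ and $g_k=g_{k-1}\exp(\theta_k\zeta_k)$. Then $g_3=\exp(tv_-)$. Relative to $R_{k-1}$, the piece $R_k$ rotates about $z_k$. This reduces the apex angle $2\alpha$ of $T_k$ to $2\alpha-\theta_k$.

Fold $T_k$ along its axis. Raise the axis above the new angle bisector through the angle $\beta_k\ge0$ determined by
$$\cos\beta_k\,\cos(\alpha-\theta_k/2)=\cos\alpha.$$
The axis still makes the angle $\alpha$ with both sides, so each half of $T_k$ moves isometrically. For small $t>0$ we have $\beta_k>0$. Finally, the midline of $R$ is the axis of $T_2$. ∎

**Proof of 3 ⇒ 1 in Theorem 1.** Suppose (R) fails. By Lemma 7 we may assume that the holes are convex. Take the certificate of Lemma 9 and the function $v$ of Lemma 8. All paths lie in $\operatorname{int}F$, so $v=0$ on $\partial F$.

Call a component of $S_k\cap X$ a *seam*. There is at least one seam, since $S_k$ joins different holes. Distinct seams are disjoint closed segments or points.

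Prolong each seam slightly into the holes at both ends, within the relative interior of its segment $[p,q]$. Thicken the result to a rectangle having it as midline. For short prolongations and small widths, these rectangles are disjoint and lie in $\operatorname{int}F$. Each meets the paths only in its midline, and has its two end sides in holes.

Orient the midline from $p$ to $q$. The jump across it is
$$v_{\rm right}-v_{\rm left}=\lambda_{pq}\rho_p-\lambda_{qp}\rho_q.$$
Move each rectangle by Lemma 10, with $v_+=v_{\rm left}$ and $v_-=v_{\rm right}$. Move every other point $x\in X$ by the congruence $\exp(tv(x))$.

The function $v$ is locally constant on $X$ outside the seams. The two definitions agree on the lateral sides of the rectangles, and the end sides miss $X$. We obtain a continuous motion of $X$ that fixes $\partial F$, lifts the seams out of the plane, and is isometric on each of finitely many fixed polyhedral pieces. Any triangulation refining these pieces is flexible. ∎

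## 5. Building a second-order flex

When (R) holds but (T) fails, certificates live on the boundaries of the holes, and no mechanism exists. We construct a second-order flex instead, and allow the pleats to cross.

Consider the following linear systems in the affine functions $a_1,\dots,a_m$, with $a_0=0$.

* **(L)** For $i,j\ge1$ and each vertex $p$ of $\overline H_i$: $(a_i-a_j)(p)\ge0$, strictly if $p\notin\overline H_j$.
* **(L₀)** The system (L), together with two further families. For $j\ge1$ and each vertex $p$ of $F$: $(a_0-a_j)(p)\ge0$, strictly if $p\notin\overline H_j$. For $i\ge1$ and each vertex $p$ of $\overline H_i$ on $\partial F$: $(a_i-a_0)(p)\ge0$.

**Lemma 11.** *If (L) is solvable, then (T) holds. If (L₀) is solvable, then (T₀) holds.*

*Proof.* Assume $m\ge1$, since the case $m=0$ is trivial. Give each vertex $p$ of a hole the height $\max_{j\ge1}a_j(p)$. Give each remaining vertex $p$ of $F$ a height greater than this maximum; for (L₀), use height $0$. Let $\varphi$ be the lower convex envelope of these data.

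Then $\varphi\ge a_i$. The set $\{\varphi=a_i\}$ is the convex hull of the data points whose height equals $a_i$. These points lie in $\overline H_i$ and include all its vertices. So $\overline H_i$ is a cell.

Under (L₀), every $a_j$ is nonpositive on $F$, and every data point on $\partial F$ has height $0$. Thus $\varphi=0$ on $\partial F$. ∎

Call a pair of continuous PL maps $(u,w)$, with values in $\mathbb R^2$ and $\mathbb R$, a *solution* if
$$(x-y)\cdot(u(x)-u(y))+(w(x)-w(y))^2=0$$
whenever $x,y$ lie in a common piece. This says that $(we_3,u)$ satisfies the second-order flex equations. On a two-dimensional piece the condition reads
$$\operatorname{sym}\nabla u=-(\nabla w)^2,$$
where products of vectors are symmetric tensor products.

**Proposition 12.** *If (T₀) fails, there is a solution on $X$ with $w\not\equiv0$ and $w=0$ on $\partial F$. If (T) fails, we can also arrange that $u=0$ on $\partial F$.*

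*Proof.* Lemma 11 and Motzkin's transposition theorem give a certificate with the following properties:

* $p_k\in\partial H_{i_k}$ for all $k$;
* $p_k\in\partial F$ whenever $j_k=0$;
* $p_k\notin\overline H_{j_k}$ for at least one $k$.

If (T) fails, we use the system (L), and the index $0$ does not occur.

*Step 1: the segments.* When $j_k=0$, take $q_k$ strictly beyond a supporting line of $F$ at $p_k$. Each $S_k$ has an open set of available directions. Choose these successively and generically. Then no $S_k$ contains a point $p_l\ne p_k$. Apart from common initial points, any point of $X$ on two segments is an interior point of $X$ where exactly two segments cross. Let $v$ be given by Lemma 8.

*Step 2: the pleats.* Use orthonormal coordinates $(s,y)$ with origin $p_k$, with $S_k$ on the positive $s$-axis and $y>0$ on its left. On the wedge
$$W_k=\{|y|\le\varepsilon_ks,\ \ s\le|q_k-p_k|\}$$
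put
$$w_k=c_k(\varepsilon_ks-|y|),\qquad c_k=\sqrt{\lambda_k/(2\varepsilon_k)},$$
and put $w_k=0$ elsewhere. For small $\varepsilon_k>0$, the base of $W_k$ lies in $H_{j_k}$, and $W_k\cap\partial F\subset\{p_k\}$. Thus $w_k$ is continuous on $X$ and vanishes on $\partial F$. Also $0\le w_k=O(\sqrt{\varepsilon_k})$.

Away from finitely many segments, define
$$u(x)=v(x)(x)-\sum_kw_k(x)\nabla w_k(x).$$
Across $S_k$, from left to right, the first term jumps by $(0,\lambda_ks)$. The second jumps by $(0,-2c_k^2\varepsilon_ks)$, so the two jumps cancel. There is no jump across the sides of $W_k$, where $w_k=0$. All jumps near $p_k$ tend to zero at $p_k$, because $\rho_{p_k}(p_k)=0$.

Hence $u$ extends continuously to every point of $X$ and is PL there. On each piece,
$$\operatorname{sym}\nabla u=-\sum_k(\nabla w_k)^2.$$
If the index $0$ does not occur, then $u=0$ outside $F$, and hence on $\partial F$.

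Wherever only one $w_k$ is nonzero, both $(u,w_k)$ and $(u,-w_k)$ are solutions. It remains to treat the crossings.

*Step 3: the crossings.* Surround the crossings in $X$ by small disjoint squares in $\operatorname{int}X$ that contain no $p_k$. Take the wedges thin enough that each square meets only its own two wedges. Also require that, outside the open squares, wedges meet in $X$ only at common apexes. We will choose $\varepsilon_1\gg\varepsilon_2\gg\cdots$.

Consider the square $B$ where $S_k$ and $S_l$ cross, with $k<l$. Let $f$ be either $w_k$ or $-w_k$. The three creases of $f$ cut $B$ into four regions, on each of which $f$ is affine. Give these regions alternating signs $\tau=\pm1$, in either of the two ways. On each region,
$$(u-2\tau w_l\nabla f,\ \ f+\tau w_l)\tag{4}$$
is a solution. These solutions fit together except at the three places where $W_l$ crosses a crease of $f$.

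We repair each place by an infinitesimal version of the reverse fold of origami. Near the place, write $f=g+\kappa|h|$, with $g,h$ affine and $\kappa=\pm1$. Choose the sign of $h$ so that $\tau=\kappa$ where $h<0$. Put
$$
\tilde u=u+2w_l\nabla h-2\kappa\bigl(|h-w_l|-|h|\bigr)\nabla g,\qquad
\tilde w=g+\kappa|h-w_l|.
$$
These maps are continuous and PL. Since $\operatorname{sym}\nabla u=-(\nabla f)^2-(\nabla w_l)^2$, we get
$$
\operatorname{sym}\nabla\tilde u=-(\nabla g)^2-(\nabla h-\nabla w_l)^2-2\kappa\,\nabla g\,\nabla|h-w_l|=-(\nabla\tilde w)^2 .
$$
So $(\tilde u,\tilde w)$ is a solution. Substitution shows that it agrees with (4) where $h<0$, where $h>w_l$, and where $w_l=0$.

The repair is therefore confined to $W_l\cap\{0\le h\le w_l\}$. For fixed $\varepsilon_k$, this set shrinks to a point as $\varepsilon_l\to0$. So for small $\varepsilon_l$ the three repairs are disjoint and lie inside $B$.

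We obtain a solution on $B$ with boundary values $(u,f+\tau w_l)$. The wider pleat keeps its sign across $B$, and the narrower pleat reverses its sign.

Now assign signs along each wedge $W_l$, reversing the sign at each crossing in $X$ with an $S_k$ for which $k<l$. Outside the squares use $(u,\sum\pm w_k)$ with these signs. Inside each square use the matching solution just constructed. This gives a solution on $X$ with the required boundary values.

Finally, take $k$ with $p_k\notin\overline H_{j_k}$. Then $S_k$ meets $\partial H_{j_k}\subset X$ at a point other than $p_k$. That point lies in no square, so $|w|=w_k>0$ there. ∎

Lemma 7 and Proposition 12 prove 3 ⇒ 1 in Theorem 2.

## 6. Proof of Theorem 3

The counterexample is a threshold case of Connelly's pinwheel configuration, described in [MRV]. Let $F=[-3,3]^2$ and
$$b_1=(1,0),\qquad b_2=(0,1),\qquad b_3=(-1,-1),$$
with indices modulo 3. Let $H_i$ be the open triangle with vertices
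$$b_i,\qquad 2b_{i+1},\qquad b_i+2b_{i+1}.$$
Its closure lies in the sector spanned by $b_i$ and $b_{i+1}$, and meets the boundary of that sector only at $b_i$ and $2b_{i+1}$. So the three closures are disjoint. They lie in $\operatorname{int}F$.

The function that is linear on each sector and equals $1$ at every $b_i$ is convex, and its three linear pieces are distinct. Thus (R) holds. By Theorem 1, every triangulation is rigid, even globally and in every dimension.

Suppose (T) held, with $\varphi=a_i$ on $H_i$. Put $g_i=a_i-a_{i-1}$. We have $b_i\in\overline H_i\setminus\overline H_{i-1}$ and $2b_i\in\overline H_{i-1}\setminus\overline H_i$. Hence $g_i(b_i)>0>g_i(2b_i)$, and so
$$g_i(0)=2g_i(b_i)-g_i(2b_i)>0.$$
This contradicts $g_1+g_2+g_3=0$. The membrane therefore does not support tension, and the conjecture is false.

For the second assertion, suppose that every triangulation of the membrane with holes $H_i'$ is rigid. By Theorem 1, these holes satisfy (R). We show by induction on $|I|$ that there are affine functions $a_i$ $(i\in I)$ with $a_i>a_j$ on $\overline H_i$ for all $j\ne i$.

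For $|I|\ge2$, take functions $a_i'$ from (R). If $a_i'\ne a_j'$, their difference is positive on the open set $H_i'$, and hence on the compact set $\overline H_i$. Each class of equal functions $a_i'$ is a proper subset of $I$. Within each class, add a small multiple of the functions supplied by induction. This gives the required $a_i$.

Thus (L) is solvable for the holes $H_i$. By Lemma 11 they satisfy (T), contrary to assumption. ∎

## 7. Convex polytopes

For a convex $d$-polytope $P$ with $d\ge3$, let $G_P$ be its edge framework together with diagonals triangulating each 2-face. We use the theorem of Alexandrov for $d=3$, and of Whiteley for all $d\ge3$, that *$G_P$ has only trivial first-order flexes in $\mathbb R^d$* [W]. Equivalently, $G_P$ resolves every load on its vertices with zero total force and torque.

**Proof of Theorem 4(a).** Suppose $X=Y\cap F$ fails (T₀). If it has a nonconvex hole, extend the motion of Lemma 7 by the identity and take its first two derivatives.

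Otherwise, take $(u,w)$ from Proposition 12. Since $w=0$ on $\partial F$, the component of $u$ along each side of $F$ is constant on that side. We must extend $u$ over the other faces. A superscript $\parallel$ denotes the component parallel to $F$.

If $P$ has $n$ vertices, then $G_P$ has $3n-6$ edges. Its rigidity matrix is therefore surjective. So there is a map $U$, affine on the triangles of $G_P$, with
$$\Delta\iota\cdot\Delta U=\begin{cases}\Delta\iota\cdot\Delta u&\text{on the diagonals of }F\text{ in }G_P,\\0&\text{on all other edges of }G_P.\end{cases}$$
On the vertices of $F$, the map $U^\parallel-u$ is an in-plane flex of a triangulated polygon, and hence is trivial. After subtracting a trivial flex from $U$, we may assume that $U^\parallel=u$ at these vertices.

On a side $e$ of $F$, the difference $u-U^\parallel$ is now perpendicular to $e$ and vanishes at the endpoints. Let $F_e$ be the other face containing $e$, with normal $n_e$. The vector $n_e^\parallel$ is nonzero and perpendicular to $e$. So $u-U^\parallel=\psi_en_e^\parallel$ on $e$, for a PL function $\psi_e$. Extend $\psi_e$ to a PL function on $F_e$ that vanishes on its other sides, and add $\psi_en_e$ to $U$ on $F_e$.

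After doing this for every side, $U$ is a PL first-order flex of $\partial P\setminus\operatorname{relint}F$ with $U^\parallel=u$ on $\partial F$. Define $U$ on $X$ to have parallel component $u$, and any PL normal component with the given boundary values.

Let $f'$ be $w$ times the unit normal of $F$ on $X$, and zero elsewhere. Then $(f',U)$ is a second-order flex of a suitable triangulation of $Y$. The map $f'$ is nonzero but vanishes on the edges of $P$, so it is nontrivial.

This proves the first assertion. The equivalences follow from (T₀) ⇒ (S) and Theorem CG. ∎

**Proof of Theorem 4(b).** In any triangulation of $Y\cap F$, the triangles meeting $\partial F$ cover $\partial F$ and are connected through common edges. This gives (B).

If some face fails (R), extend the mechanism of Theorem 1 by the identity.

Conversely, suppose all faces satisfy (R). In the relative interior of each face, choose a convex polygon containing all the holes of that face. Remove the interiors of these polygons from $\partial P$ to obtain $Y'\subset Y$. Then $Y'$ satisfies (B). It also satisfies (T₀), by Lemma 11 with $a_1=-1$. By Theorem CG, all its triangulations are rigid.

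After subdivision, a motion of a triangulation of $Y$ restricts to a motion of a triangulation of $Y'$. Composing with congruences, we may therefore assume that it fixes the edges of $P$. Theorem 1 now shows that it fixes every $Y\cap F$. ∎

For example, cut the three triangles of Section 6 from one face of a cube. Every triangulation of the resulting surface is rigid, but some triangulation is not second-order rigid. So this surface is beyond the reach of the criteria in [C80] and [CG].

**Proof of Theorem 5.** Let $K$ triangulate $\partial P$, and let $f'$ be a first-order flex. On each 2-face, the component of $f'$ parallel to that face is trivial. So $f'$ restricts to a flex of $G_P$. Subtracting a trivial flex, we may assume that $f'$ vanishes at the vertices of $P$. This does not change the energy of any equilibrium stress.

The parallel components now vanish on all 2-faces. The directions of the 2-faces through an edge span $\mathbb R^d$, so $f'$ vanishes on all edges of $P$. Let $\mathcal L$ be the space of simplexwise affine maps that vanish on these edges. It suffices to find an equilibrium stress whose energy is positive definite on $\mathcal L$.

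For each vertex $x$ of $K$ in the relative interior of a 2-face, take the wheel with hub $x$ whose rim is the boundary of that face. As the projection of a pyramid, it has an equilibrium stress that is positive on the spokes. Apply Lemma 6 and sum over $x$. The resulting energy $E_2$ is positive semidefinite on $\mathcal L$, since the rims contribute nothing. Its null space $\mathcal L_0$ consists of the maps that vanish on all 2-faces.

For each vertex $x$ of $K$ in the relative interior of a face of dimension at least three, join $x$ to the vertices of that face. Give these bars positive stresses in equilibrium at $x$. They exert a load with zero total force and torque on the vertices of $P$, which we resolve by a stress on $G_P$. Apply Lemma 6 and sum over $x$. The resulting energy $E_3$ is positive definite on $\mathcal L_0$, since the bars of $G_P$ lie in 2-faces and contribute nothing there.

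By compactness of the unit sphere in $\mathcal L$, the energy $E_3+ME_2$ is positive definite on $\mathcal L$ for large $M$. ∎
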